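# Individual Stability in Single-Peaked Diversity Games With Many Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hedonic diversity game with $k$ classes ($k$-HDG), each agent evaluates a coalition by the fraction of its members who belong to her own class. Under single-peaked preferences, an individually stable (IS) outcome is known to exist when there are two classes and when every agent forms her own class. Boehmer and Elkind (2020) asked whether the algorithm for the latter case extends to all single-peaked $k$-HDGs. We show that it does not. A single-peaked $k$-HDG may have no IS outcome, even if only two agents share a class, and deciding whether it has one is NP-complete. These results use indifferences, and they hold even if every agent has an ideal fraction of the form $1/q$. For such ideal fractions we prove that indifferences are the only obstacle: if preferences are strictly single-peaked, an IS outcome exists for every $k$ and can be computed in polynomial time.

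## 1 Introduction

The participants of a summer school come from a dozen disciplines and must split into project groups. One statistician would like to be the only statistician in a group of five. Another is happiest when statisticians make up half of the group, and a historian would rather work with historians only. Anyone may switch groups, provided that nobody in the new group objects. Can the organizers find groups that nobody will leave?

This is a question about individual stability in *hedonic diversity games*. Bredereck, Elkind, and Igarashi (2019) introduced these games for two classes of agents. Boehmer and Elkind (2020) proved that two-class games always have IS outcomes, and defined $k$-HDGs, in which there are $k$ classes and each agent cares about the share of her own class. If all classes are singletons, $k$-HDGs are exactly the anonymous games, in which agents care about the size of their coalition. Anonymous games may lack IS outcomes, but a classical algorithm of Bogomolnaia and Jackson (2002) finds one whenever preferences are single-peaked.

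Thus, single-peaked games are stable both for two classes and for the largest possible number of classes. Boehmer and Elkind asked whether the algorithm of Bogomolnaia and Jackson can be extended to cover everything in between. The difficulty is that a newcomer raises the share of her own class and lowers all other shares. Members of one coalition are pushed in opposite directions, and the one-dimensional structure of anonymous games is lost.

**Our Contribution** We first answer this question in the negative (Section 3). We describe a single-peaked $k$-HDG without an IS outcome in which only two agents share a class, and we prove that deciding existence is NP-complete.

We then turn to strictly single-peaked preferences (Section 4). Suppose that each agent's ideal fraction is a *unit fraction* $1/q$, where $q$ may depend on the agent. This covers all strictly single-peaked anonymous games, as well as agents who want to be among their own kind, to be exactly half of the group, or to have an equal share $1/k$. We show that an IS outcome then exists for any number of classes of any sizes, and we find one in polynomial time. In our negative results, too, every agent ranks a unit fraction first. We do not settle the case of strictly single-peaked preferences with arbitrary ideal fractions.

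**Related Work** Ballester (2004) showed that deciding the existence of IS outcomes is NP-complete for unrestricted anonymous games, and Peters (2016) showed that they always exist under dichotomous preferences. Brandt, Bullinger, and Wilczynski (2023) proved that IS dynamics converge in single-peaked anonymous games, even with indifferences, but may cycle in single-peaked two-class games. Ganian et al. (2023) mapped the parameterized complexity of diversity games with many classes, without restricting preferences to be single-peaked.

Our counterexample follows the pattern of the non-single-peaked anonymous example of Brandt et al., in which a few agents circulate among groups that are forced to form. Our reduction uses it as a penalty gadget, as Boehmer and Elkind do for a more general model. From Bogomolnaia and Jackson we take the idea of forming coalitions in decreasing order of size. One step of Lemma 4.6 is an exchange argument in the style of Mendelsohn and Dulmage (1958).

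## 2 Preliminaries

A *$k$-HDG* consists of a set $N$ of $n$ agents, partitioned into $k$ classes, together with the agents' preferences. We write $\kappa(i)$ for the class of agent $i$. It is convenient to work with reciprocals of fractions: the *dilution* of $i$ in a coalition $C\ni i$ is
$$x_i(C)=\frac{|C|}{|C\cap\kappa(i)|}.$$
Agent $i$ has a weak order $\succeq_i$ over the numbers $r/\ell$ with $1\le r\le n$ and $1\le \ell\le\min\{r,|\kappa(i)|\}$, and compares coalitions by her dilution. Being alone gives dilution $1$.

An *outcome* is a partition of $N$. It is *individually rational* if every agent weakly prefers her dilution to $1$. An agent has an *IS-deviation* if she strictly prefers joining another, possibly empty, coalition, and all its members weakly prefer that she joins. An outcome is *individually stable (IS)* if no agent has an IS-deviation.

As in Boehmer and Elkind (2020), a game is *single-peaked* if each agent $i$ has a *peak* $p_i$ such that $x\succeq_i x'$ whenever $x'<x\le p_i$ or $p_i\le x<x'$. It is *strictly single-peaked* if all these comparisons are strict. A peak is an integer exactly when the corresponding ideal fraction is a unit fraction.

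We sometimes specify preferences by listing sets of dilutions, called *tiers*, from best to worst. The agent is indifferent within each tier, and all unlisted dilutions form a last tier. Such preferences are single-peaked if, for every $j$, the first $j$ tiers together form an interval.

We use the strong NP-completeness of Numerical 3-Dimensional Matching (N3DM) (Garey and Johnson 1979). An instance consists of three disjoint sets of $m$ elements each, positive integer sizes given in unary, and a bound $B$. The question is whether the elements can be split into $m$ triples, each containing one element of each set and having total size $B$. We may assume that all sizes are less than $B$ and sum to $mB$.

## 3 Single-Peaked Preferences With Indifferences

**Theorem 3.1.** *There is a single-peaked $k$-HDG with $55$ agents and $54$ classes that has no IS outcome.*

*Proof.* There are $49$ *long* agents, who always strictly prefer a larger dilution. There are three *short* agents, who have strictly single-peaked preferences with peak $5$ and prefer $1$ to everything above $5$. The remaining agents are
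$$a:\ \{2\}\succ(2,5]\succ[1,2),\qquad c:\ \{5\}\succ(5,\infty)\succ[1,5),\qquad e:\ (5,\tfrac{51}{2}]\succ[1,5].$$
Agents $c$ and $e$ share a class, and all other classes are singletons. Suppose that an IS outcome exists. By individual rationality, $a$ and the short agents are in coalitions of size at most $5$.

We claim that the long agents are all together. Suppose not, and consider the coalitions that contain long agents. At most one of them accepts another long agent, since otherwise a long agent moves from a weakly smaller one to a weakly larger one. A coalition that refuses is of one of the following kinds:

1. it contains $a$ or a short agent;
2. it contains $c$ at dilution $5$, and so has size $5$, or size $10$ if it also contains $e$;
3. it consists of $e$ and $24$ long agents.

(Agent $e$ also refuses in a coalition of size $51$ with $c$, but such a coalition contains all long agents.)

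If the third kind does not occur, the refusing coalitions have size at most $10$ and hold at most $24$ long agents. The accepting coalition then holds at least $25$ and attracts the others. If the third kind occurs, the other refusing coalitions have size at most $5$ and hold at most $20$ long agents. The accepting coalition holds at least $5$, so by stability the other refusing coalitions hold none. It therefore holds $25$ long agents and attracts those who are with $e$. This proves the claim.

Let $H$ be the coalition of the long agents. By individual rationality, $e\in H$ only if $c\in H$.

If $c\notin H$, then $c$ can enter $H$, so she must have dilution $5$. Her coalition thus consists of herself, $a$, and the short agents. Then $e$ is alone, and $a$ has an IS-deviation to $\{e\}$.

If $c\in H$, then $e\in H$, since $e$ wants dilution $51/2$ and is accepted. This leaves $a$ and the short agents. If $a$ is paired with a short agent, the other two short agents must be together, and $a$'s partner joins them. Otherwise, stability forces the three short agents to be together and $a$ to be with them. But then $c$ has an IS-deviation to this coalition. ∎

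If $c$ and $e$ are placed in different classes, the game becomes anonymous and single-peaked, and so has an IS outcome (Brandt et al. 2023). Merging two singleton classes is therefore enough to destroy stability. We now turn this example into a gadget.

**Theorem 3.2.** *Given a single-peaked $k$-HDG, with $k$ part of the input, it is NP-complete to decide whether it has an IS outcome. This holds even if every agent has an integer peak.*

*Proof.* Stability can be checked in polynomial time. For hardness, we reduce from N3DM. Choose a prime $p$ with $B\le p\le2B$ and add $p-B$ to the size of each element of the first set. The bound is now $p$, and all sizes lie between $1$ and $p-1$.

**Construction:** Let $u=mp+4$, $n_0=u^2$, $n_{j+1}=2n_j^3+1$, and $N_j=n_j+u$.

For $j=0,1,2,3$, create a group $G_j$ of $n_j$ *dummies*, each in a class of her own. They have strictly single-peaked preferences with peak $N_j$ and prefer $1$ to everything above $N_j$.

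Create one class for each of the three sets. An element of size $v$ contributes $v$ *item agents* to the class of its set. Each of them has threshold $\theta=p/v$ and preferences $[\theta,N_0]\succ[1,\theta)$.

Finally, create agents $a_0,a_1,a_2$ and $e$ with
$$a_j:\ [n_j+2,N_j]\succ(N_j,N_{j+1}]\succ[1,n_j+2),$$
$$e:\ \left(N_2,\tfrac{n_3+2}{2}\right]\succ[n_1+1,N_2]\succ[1,n_1+1).$$
Agents $a_2$ and $e$ share a class, while $a_0$ and $a_1$ have classes of their own. There are $u$ non-dummies. The game is single-peaked, has polynomial size, and every first tier contains an integer.

**Correctness:** $(\Rightarrow)$ Given a matching, form one coalition from the $p$ item agents of each triple. Add the coalitions $G_0$, $G_1\cup\{a_0,a_1\}$, $G_2$, and $G_3\cup\{a_2,e\}$. The item agents, $a_1$, and $e$ are in their first tiers. Agents $a_0$ and $a_2$ are in their second tiers, and no move takes them to their first. For a dummy, every other coalition is either smaller than her own even after she joins, or unacceptably large. Hence this outcome is IS.

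$(\Leftarrow)$ Fix an IS outcome. We first show, for $j=3,2,1,0$ in turn, that $G_j$ lies within one coalition $H_j$.

Suppose that $G_j$ is split, and consider the coalitions that meet it. By individual rationality they contain no dummies of the larger groups, and each has size less than $N_j$. As before, at most one of them accepts another member of $G_j$. For $j=0$ they all do, a contradiction.

Let $j\ge1$ and $\sigma=uN_{j-1}$. A non-dummy objects to an increase of her dilution only if it crosses some $N_i$ or, in the case of $e$, crosses $(n_3+2)/2$. Hence a refusing coalition is of one of two kinds:

- it is *small*, meaning that it has size at most $\sigma$ and contains a non-dummy or a dummy of a smaller group;
- $j=3$, and it contains $e$ but not $a_2$ and has size $(n_3+1)/2$.

(If $e$ refuses in the company of $a_2$, the size is $n_3+2$, and by individual rationality the coalition contains all of $G_3$.)

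There are at most $2n_{j-1}-1$ small coalitions and $\sigma\le n_{j-1}^2/2$, so they hold at most $n_{j-1}^3-\sigma$ members of $G_j$. A coalition of the second kind holds at most $n_{j-1}^3$. Thus an accepting coalition exists and holds more than $\sigma$ members of $G_j$. By stability, no small coalition meets $G_j$, so a coalition of the second kind must exist. But then the accepting coalition has size at least $(n_3+1)/2$ and attracts the dummies who are with $e$, a contradiction.

So $H_j$ consists of $G_j$ and some non-dummies, whom we call its *guests*. By individual rationality, item agents can be guests only in $H_0$, agent $a_j$ only in $H_0,\dots,H_{j+1}$, and $e$ can be in $H_3$ only together with $a_2$. For $j\ge1$, dilutions in $H_j$ exceed $N_{j-1}$. It follows that $H_0$, $H_1$, and $H_2$ accept every non-dummy whose class is absent from them. Also, $H_0$ accepts every item agent, since dilutions there are at least $u$.

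Agent $a_j$ can always reach her second tier by entering $H_{j+1}$. Therefore she is either in $H_{j+1}$, or in $H_j$ with another guest and without a member of her class.

We claim that $a_0\in H_1$. Suppose not.

- If $a_2\in H_2$, then $a_1\in H_2$, and $e$ is in neither $H_2$ nor $H_3$. By stability $e\in H_1$. But then $a_1$ has an IS-deviation to $H_1$.
- If $a_2\in H_3$, then by stability $e\in H_3$. Now $H_1$ has no guest other than possibly $a_1$, so $a_1\in H_2$. But then $a_2$ has an IS-deviation to $H_2$.

Thus $a_0\in H_1$, and $H_0$ has no guests, since otherwise $a_0$ would move there. Agent $e$ is a guest somewhere, as she could otherwise enter $H_1$. So the $mp$ item agents form coalitions among themselves. As each of them could enter $H_0$, each has dilution at least her threshold.

The dilutions in one item class sum to the total size of the coalitions that meet this class, which is at most $mp$. The thresholds in the class sum to exactly $mp$. Hence every item agent has dilution equal to her threshold, and every coalition $C$ of item agents meets all three classes.

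In each class, the members of $C$ therefore come from elements of a single size $v$, and there are $v|C|/p$ of them. The three sizes sum to $p$, and $p$ divides $|C|$ because $p$ is prime. Take $|C|/p$ copies of this triple of sizes for each $C$. In each set, every size is then used as often as there are elements of that size, so we obtain a matching. ∎

## 4 Strictly Single-Peaked Preferences

In the games above, an agent can sit in a coalition that is too large for her and still let others in. Strict preferences rule this out, and we exploit this by using such an agent to guard a stock of spare agents. Call a coalition *rainbow* if its members belong to distinct classes, and call an outcome rainbow if all its coalitions are.

**Theorem 4.1.** *Every strictly single-peaked $k$-HDG with integer peaks has a rainbow IS outcome, and such an outcome can be computed in time polynomial in $n$.*

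The algorithm sets aside a large rainbow set $S$ of agents who all want to be in a still larger coalition, and recursively treats the others. If nobody wants to join $S$, we are done. Otherwise, some agent $z$ joins $S$ and from then on vetoes all other classes. Members of $z$'s class may now want to follow her, so we use agents from $S$ to give them coalitions of their ideal size. The difficulty is that several such guarded coalitions may be needed at once. The *plans* defined below keep track of them.

**Offers** A coalition $C$ makes the *offer* $x>1$ to class $\kappa$ if a newcomer from $\kappa$ would have dilution $x$ and all members of $C$ would accept her. An individually rational outcome is IS if and only if no agent strictly prefers an offer made to her class by another coalition to her own dilution. For rainbow $C$, the offer is $|C|+1$ if $\kappa$ is absent from $C$, and $(|C|+1)/2$ otherwise.

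**Lemma 4.2.** *Suppose that a rainbow coalition $C$ makes an offer to $\kappa$.*

*(a) Its members outside $\kappa$ have peaks greater than $|C|$, and its member in $\kappa$, if any, has a peak less than $|C|$.*

*(b) If $t$ is a positive integer and fewer than $t$ members of $C$ outside $\kappa$ have peaks greater than $t$, then the offer is at most $t$.*

*Proof.* The newcomer raises the dilution of the members outside $\kappa$ from $|C|$ to $|C|+1$, and strictly lowers that of the member in $\kappa$. This gives (a). If $d$ members lie outside $\kappa$, then by (a) their peaks exceed $d$, so $d<t$. The offer is at most $d+1$. ∎

A set $M$ of agents is *$t$-thin* if fewer than $t$ classes have a member in $M$ with peak greater than $t$. By Lemma 4.2(b), rainbow subsets of a $t$-thin set make no offers above $t$. Let $g(M)$ be the least positive integer $t$ for which $M$ is $t$-thin. Let $h(M)$ be the largest $s$ such that at least $s$ classes have a member in $M$ with peak at least $s$. Both functions are monotone in $M$, and $h(M)\le g(M)\le h(M)+1$.

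We write $x\unrhd_i w$ if $w\le p_i$ and $x\succeq_i w$. In this case $x\ge w$, and $x\unrhd_i w'$ for every dilution $w'\le w$.

**Definition 4.3.** For a positive integer $t$, a *$t$-plan* for $M$ is a partition of $M$ into a $t$-thin *pool* and rainbow *teams*. All team members have peaks at least $t$, and each team has a distinguished *head*. A team is *oversized* if its size exceeds its head's peak.

Some teams $T_1,\dots,T_r$ are *flexible*. They have heads $z_1,\dots,z_r$ and integer *capacities* $m_1\ge\dots\ge m_r$. Let $w_j$ be the maximum of $t$ and the sizes of the oversized teams among $T_j,\dots,T_r$. We require:

- **(P1)** Only flexible teams are oversized. Moreover, $|T_j|\le m_j$, $p_{z_j}\le m_j$, and $m_j\unrhd_{z_j}t$.
- **(P2)** If $i\in M$ is not a head, $\kappa(i)=\kappa(z_j)$, and $p_i\ge m_j$, then $i$ is in one of $T_1,\dots,T_{j-1}$ or in a team whose head has peak at least $w_j$.
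- **(P3)** If $l<j$ and $\kappa(z_l)=\kappa(z_j)$, then $m_l\unrhd_{z_l}w_j$.

The plan is *complete* if, in addition:

- the size of every team is at least its head's peak;
- every team member who is not a head has a peak at least the size of her team and at least every capacity;
- $|T_l|\ge w_j$ whenever $l<j$.

Note that $w_j\le m_j$, and that deleting an agent who is not a head leaves a plan.

**Lemma 4.4.** *In a $t$-plan, replace the pool $P$ by a $t'$-plan for a subset of $P$, where $t'\le t$ and all new capacities are at most $t$. List the new flexible teams last. The result is a $t'$-plan, and no $w_j$ increases.*

*Proof.* The old capacities are at least $t$, so the capacities are ordered. The new values $w_j$ are unchanged and at most $t$, and the old ones do not increase. Condition (P2) for an old team concerns no agent of $P$. Condition (P2) for a new team holds for members of old teams because their heads have peaks at least $t$. Condition (P3) for an old and a new team follows from $m_l\unrhd_{z_l}t$. All other conditions are inherited. ∎

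**Lemma 4.5.** *Consider a complete $t$-plan with pool $P$.*

*(a) If $i$ is a member of a team $T$ but not its head, then $|T|\unrhd_i t$, and $|T|\unrhd_i w_j$ whenever $\kappa(i)=\kappa(z_j)$.*

*(b) Let $\pi$ be a rainbow IS partition of $P$. Suppose that every agent of $P$ who shares a class with some $z_j$ has peak at most $t$ and weakly prefers her dilution in $\pi$ to $t$. Then $\pi$ together with the teams is IS.*

*Proof.* For (a), we have $t\le|T|\le p_i$. If $\kappa(i)=\kappa(z_j)$, then (P2) and completeness give $|T|\ge w_j$.

For (b), the head of a team that is not oversized is at her peak, and each $z_j$ satisfies $|T_j|\succeq_{z_j}m_j\unrhd_{z_j}t$. Together with (a), this shows that the teams are individually rational and that no team member wants an offer from $\pi$, as these are at most $t$.

By Lemma 4.2(a), only an oversized team $T_j$ can make an offer, and only to $\kappa(z_j)$. The offer is $x=(|T_j|+1)/2\le w_j$. Since $z_j$ accepts, we have $x\succeq_{z_j}m_j$, so $x\ge t$. Let $i\ne z_j$ belong to $\kappa(z_j)$.

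- If $i\in P$, then $p_i\le t\le x$, so she does not want $x$.
- If $i$ is in a team but is not its head, she does not want $x$ by (a).
- If $i$ heads a team that is not oversized, she is at her peak.
- If $i=z_l$ with $l<j$, then $|T_l|\succeq_i m_l\unrhd_i w_j$ by (P3), and $w_j\ge x$.
- If $i=z_l$ with $l>j$ and $T_l$ oversized, then (P3) gives $x\unrhd_{z_j}w_l$. Hence $x\ge w_l\ge|T_l|>p_i$.

So no agent has an IS-deviation. ∎

**Completing a Plan** Fix a nonempty set $M$ and let $s=h(M)$. Call an agent of $M$ *high* if her peak exceeds $s$, and *low* otherwise. Let $K$ be the set of classes of the high agents, so that $|K|\le s$. If $|K|=s$, then $g(M)=s+1$.

When $|K|=s$, we run the following *trial*. The low agents are considered in non-increasing order of peaks. Each low agent $y$ takes $p_y-1$ unused high agents, chosen arbitrarily from distinct classes other than $\kappa(y)$. The trial *fails* at $y$ if this is impossible.

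**Lemma 4.6.** *Suppose that the trial succeeds. Given a $t$-plan for $M$ with low heads and capacities at most $s+1$, we can compute in polynomial time a complete $t$-plan for $M$ with the same two properties. Its pool is contained in the old pool and has no low agent with peak greater than $t$.*

*Proof.* First make every low team member who is not a head, and every low pool agent with peak greater than $t$, the head of a new singleton team. From now on we move only high agents. No $w_j$ will increase, so (P3) persists and (P2) needs to be checked only for the agents who move. By (P2), we always have:

$(\ast)$ *If $T_l$ is oversized and $j\le l$, then $T_l$ has no high agent of class $\kappa(z_j)$.*

We process the teams in non-increasing order of their heads' peaks, making the size of each at least its head's peak. Let $Y$ be the current team and $y$ its head, and suppose that $|Y|<p_y$. An oversized team *can supply* $Y$ if it has a high member whose class is absent from $Y$. An oversized team that cannot supply $Y$ has size at most $|Y|+1\le p_y$.

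If some team can supply $Y$, take the one with the largest index $l$ and move such a member to $Y$. If she belongs to $\kappa(z_j)$, then $j>l$ by $(\ast)$. None of $T_j,\dots,T_r$ could supply $Y$, so $w_j\le p_y$ and (P2) is preserved. Repeat this step as long as it is needed and possible.

Suppose that $|Y|<p_y$ and no team can supply $Y$. Then $w_j\le p_y$ for all $j$. Let $\mathcal F$ consist of $Y$ and the teams processed before it. Their heads have peaks at least $p_y$, so none of them is oversized, and moving a high agent into any of them preserves (P2).

For a head $v$, let $B(v)$ be the set of $p_v-1$ classes that she took in the trial. While some $V\in\mathcal F$ with head $v$ has $|V|<p_v$, choose a class $\kappa\in B(v)$ that is absent from $V$, and proceed as follows.

- If some high agent of $\kappa$ is outside the teams of $\mathcal F$, move her to $V$.
- Otherwise, the high agents of $\kappa$ lie in distinct teams of $\mathcal F$ other than $V$. There are at least as many of them as there are heads $v'$ with $\kappa\in B(v')$, and $v$ is one such head. So one of them is in a team whose head $v'$ has $\kappa\notin B(v')$. Move her to $V$.

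Each move increases the number of pairs $(v,\kappa)$ such that $v$ heads a team of $\mathcal F$, $\kappa\in B(v)$, and $\kappa$ is present in that team. Hence, after at most $n$ moves, every team of $\mathcal F$ has size equal to its head's peak.

When all teams have been processed, do the following while there are $l<j$ such that $T_j$ is oversized and $|T_l|<|T_j|$. By $(\ast)$, $T_j$ has no high agent of $\kappa(z_l)$. It has more high agents than $T_l$, so one of them has a class absent from $T_l$. Move her to $T_l$.

The new size of $T_l$ is at most the old size of $T_j$, so capacities are respected and no $w_{j'}$ increases. If the moved agent belongs to $\kappa(z_{j'})$, then $j'>j>l$ by $(\ast)$, so (P2) is preserved. Agents move only to smaller indices, so this phase ends after polynomially many steps.

Now $|T_l|\ge w_j$ for all $l<j$. All team members other than heads are high, and all sizes and capacities are at most $s+1$. Thus the plan is complete. ∎

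**The Algorithm** For the recursion, we allow some agents $i\in M$ to have an *option*, which is an integer $o_i$ with $\max\{p_i,g(M)\}\le o_i\le n$. It represents an offer from outside $M$. Agent $i$ is *satisfied* if she has no option or weakly prefers her dilution to $o_i$. A *solution* is a rainbow IS partition of $M$ in which everyone is satisfied.

A *certificate* consists of an agent $z\in M$ who has an option and a $t$-plan for $M\setminus\{z\}$, with $t\le h(M)$, such that:

- **(C1)** $o_z\unrhd_z t$, and $o_z\unrhd_z w_j$ whenever $\kappa(z_j)=\kappa(z)$.
- **(C2)** All capacities are at most $g(M)$. The peak of every head is at most $h(M)$ or at most the peak of some agent of $M\cap\kappa(z)$.

**Proposition 4.7.** *Given $M$ and options, we can compute a solution or a certificate in polynomial time.*

If nobody has an option, no certificate exists. Hence Proposition 4.7 with $M=N$ implies Theorem 4.1.

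*Proof.* We use induction on $|M|$; the empty set is trivial. Define $s$, $K$, and high and low agents as above.

We will twice apply the following *check* to a complete $t$-plan for $M$ with $t\le s$, low heads, and capacities at most $g(M)$. Every head is satisfied, since her dilution is her peak or lies between her peak and $g(M)$. If another team member $z$ is not satisfied, we delete her from the plan. By Lemma 4.5(a) this gives a certificate, which we return.

**Case 1: $|K|<s$, or the trial fails.**

If $|K|<s$, choose $s$ agents of distinct classes with peaks at least $s$. One of them has peak exactly $s$. Make them a team with her as its head, and let $t=s$.

If the trial fails at $y$, let $t=p_y$, and let each earlier low agent head a team with the agents she took. There is at least one such team, because $|K|=s$. The remaining low agents have peaks at most $t$, and the remaining high agents belong to fewer than $t$ classes.

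In both situations, the remaining agents form the pool $P\subsetneq M$ of a complete $t$-plan without flexible teams. Apply the check, and then recurse on $P$ with the same options. A solution for $P$ extends to $M$ by Lemma 4.5(b). A certificate for $P$ extends to $M$ by Lemma 4.4, since $h(P)\le g(P)\le t$.

In the remaining cases, $|K|=s$ and the trial succeeds. A *transversal* is a set consisting of one high agent from each class in $K$.

**Case 2: some high agent $z$ has an option with $o_z\succ_z s$.**

Remove disjoint transversals from $M\setminus\{z\}$ for as long as possible. Make each of them a team, headed by a member with the least peak. The remaining set is $s$-thin, so we have an $s$-plan without flexible teams. Every team contains an agent of $\kappa(z)$, so this is a certificate.

**Case 3: neither of the above.**

Choose a transversal $S$. Give every agent whose class is outside $K$ the option $s+1$. Such an agent is low, so she weakly prefers $s+1$ to her original option, if she had one. Recurse on $M\setminus S$.

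Suppose that we obtain a solution $\pi$. Then $\pi\cup\{S\}$ is a solution for $M$. Indeed, the members of $S$ are satisfied because Case 2 does not apply. By Lemma 4.2(b), $\pi$ makes them no offer above $s$. By Lemma 4.2(a), $S$ makes offers only to classes outside $K$, whose members are satisfied with respect to the option $s+1$.

Suppose instead that we obtain a certificate with agent $z$ and a $t$-plan.

If $\kappa(z)\in K$, the option of $z$ was not changed. Add $S$ as a team that is not flexible, headed by a member with the least peak. This peak is at least $s+1$, and so at least every $w_j$. Thus (P2) holds. Since $S$ contains an agent of $\kappa(z)$, we obtain a certificate for $M$, which we return.

If $\kappa(z)\notin K$, then $z$ is low, and so are all heads, by (C2). Add $S\cup\{z\}$ as the first flexible team, with head $z$ and capacity $s+1$. Conditions (P1) and (P3) follow from (C1). Condition (P2) is vacuous for the new team, because $\kappa(z)$ has no high agent in $M$. It holds for the other teams because $S$ is in the first one.

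We now have a $t$-plan for $M$ with $t\le s$, low heads, and capacities at most $s+1$. Repeat the following steps.

1. Complete the plan using Lemma 4.6 and apply the check. Let $P$ be the pool.
2. Call a class *exhausted* if it has no high agent in $P$. By (P2), the class of every flexible head is exhausted. Agents of $P$ in exhausted classes have peaks at most $t$. Give them the option $t$, which they weakly prefer to their original options. All other agents keep their original options. Recurse on $P$.
3. If we obtain a solution for $P$, return it together with the teams. This is a solution for $M$ by Lemma 4.5(b).
4. Otherwise we obtain a certificate with an agent $z'$ and a $t'$-plan. By Lemma 4.4, the two plans combine into a $t'$-plan for $M\setminus\{z'\}$.
   - If $\kappa(z')$ is not exhausted, then $z'$ has her original option and shares no class with an old flexible head. So we have a certificate for $M$, and we return it.
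   - If $\kappa(z')$ is exhausted, then $z'$ is low, and so are all heads, by (C2). Add the team $\{z'\}$, set $t=t'$, and go to step 1.

The pool shrinks in every round, so the loop terminates.

It remains to bound the running time. List all recursive calls, at all depths, in the order in which they start. Whenever a certificate is returned, its pool is a proper subset of the agent set of the most recently started call. Every call is made either as the first call of its parent, on a proper subset of the parent's agents, or on a subset of the pool of the certificate just returned. So the agent sets in the list are strictly decreasing, and there are at most $n+1$ calls. The work between consecutive calls is polynomial. ∎

**Example 4.8.** Let $S$ consist of four agents of distinct classes, each with peak $5$. Add two agents $y$ and $z$ from a fifth class, with peaks $2$ and $3$, who both prefer $5$ to $1$. Here $s=4$ and Case 3 applies. The recursive call on $\{y,z\}$ is in Case 2 and may return $z$ together with the team $\{y\}$. Then $S\cup\{z\}$ becomes a flexible team and supplies one agent to $y$. The outcome has coalitions of sizes $4$ and $2$. The only possible offer is $5/2$, made to the class of $y$, and she is already at her peak.

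Since rainbow coalitions involve only integer and half-integer dilutions, the proof uses no others. Theorem 4.1 therefore holds whenever each agent's preferences over the fractions $2/2,2/3,2/4,\dots$ are strictly single-peaked with a unit fraction at the top, whatever she thinks of the remaining fractions.

## 5 Conclusions

Single-peakedness guarantees individual stability in anonymous games and in two-class diversity games, but not in the model that contains both. When ideal fractions are unit fractions, we have located the cause: with indifferences, existence is NP-complete to decide, and with strictly single-peaked preferences, a stable outcome always exists and can be found efficiently.

Two questions remain open. The first is whether Theorem 3.2 holds for a fixed number of classes. The second is whether existence holds for strictly single-peaked preferences with arbitrary ideal fractions. Rainbow outcomes no longer suffice there: if two agents of one class both most prefer the fraction $2/3$, and a third agent of another class most prefers $1/3$, then the grand coalition is the only IS outcome, provided that all three prefer $1/2$ to being alone.
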